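\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Temp}{Temp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}

\title{Fourier inversion for minimal unipotent orbital integrals on $p$-adic orthogonal and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Fourier inversion problem for the minimal unipotent class of a quasi-split even special orthogonal group over a $p$-adic field, and for the non-endoscopic combination of the two minimal classes of a quasi-split unitary group. The formulas hold on the whole tempered spectrum and for every $p$. Their main term is the Plancherel measure multiplied by a finite sum of inverse Rankin--Selberg gamma factors. As a consequence, we express the minimal-orbit coefficient in the local character expansion of any discrete series of split $\SO(2n)$, $n\geq4$, in terms of its Langlands parameter. The proof transfers test functions to $\PGL_2$, or to a compact abelian group, and reads the spectral effect of this transfer from the pole of an intertwining operator.
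\end{abstract}

\section{Introduction}

\subsection{The Fourier inversion problem}

Let $H$ be a connected reductive group over a finite extension $F$ of $\mathbb Q_p$. We identify groups with their groups of $F$-points. The invariant measure on a unipotent class $\cO\subset H$ defines a distribution $I_\cO$ on $H$ \cite{Rao}. The Fourier inversion problem asks for an explicit expression of $I_\cO$ in terms of the characters $\Theta_\pi$ of tempered representations. For $\cO=\{1\}$ the answer is the Plancherel formula
\[
f(1)=\int_{\Temp(H)}\Theta_\pi(f)\,d\mu_H(\pi).
\]
Hiraga, Ichino and Ikeda \cite{HII} predicted its density in terms of adjoint gamma factors. For symplectic and even orthogonal groups their prediction is a theorem of Beuzart-Plessis \cite{BP}.

Much less is known for the other classes. Barbasch \cite{Bar} solved the analogous problem for real groups of rank one. In the $p$-adic case, Sally and Shalika \cite{SS} treated $\mathrm{SL}_2$, and Assem \cite{As91,As98} studied the restriction of various $I_\cO$ to the spherical Hecke algebra. Some unipotent distributions are obtained from the Dirac measure of a smaller group, by parabolic induction or by endoscopic transfer (see \cite{As98,W01}). Their inversion reduces to the Plancherel formula of that group.

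Both mechanisms already fail for the minimal class. For $\SO(2n)$ with $n\geq4$, this class is not induced. Its dimension is $4n-6$, whereas elliptic endoscopic groups have codimension divisible by $4$. A unitary group of dimension $N\geq3$ has two minimal classes. They are not induced, and endoscopy gives only one combination of them. These are the two cases settled here.

\subsection{The main results}

Throughout, $H$ is quasi-split and of one of two types.
\begin{itemize}
\item[(O)] $H=\SO(W)$, where $W$ is a quadratic space of dimension $N=2n\geq6$. We put $E=F$ and let $\Sigma$ be the set of discrete series $\sigma$ of $\PGL_2(F)$, with formal degrees $d(\sigma)$.
\item[(U)] $H=\mathrm U(W)$, where $W$ is a Hermitian space of dimension $N\geq3$ over a quadratic extension $E/F$, with quadratic character $\omega$. We let $\Sigma$ be the set of characters $\sigma$ of $E^\times$ with $\sigma|_{F^\times}=\omega^N$, and put $d(\sigma)=1$.
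\end{itemize}
Fix a character $\psi$ of $F$ of conductor $\mathfrak o_F$. In case (O) put $\psi_E=\psi$. In case (U) let $\psi_E$ be a nontrivial character of $E/F$. For $\sigma\in\Sigma$ and $\pi\in\Temp(H)$, with parameters $\phi_\sigma$ and $\phi_\pi$, write
\[
\gamma(s,\sigma,\pi)=\gamma(s,\phi_\sigma\otimes\phi_\pi^\vee,\psi_E).
\]
With $\St$ the Steinberg representation of $H$, define
\begin{equation}\label{Lambda}
\Lambda(\pi)=\sum_{\sigma\in\Sigma}d(\sigma)^2\left(\frac1{\gamma(0,\sigma,\pi)}-\frac1{\gamma(0,\sigma,\St)}\right).
\end{equation}
On each component of $\Temp(H)$ this sum is finite and $\mu_H$-integrable (Lemmas \ref{bound} and \ref{stab}). It depends only on $\phi_\pi$.

In case (O) there is one minimal unipotent class, with orbital integral $I_{\min}$. Write $W=\mathbb H\oplus W_0$ with $\mathbb H$ a hyperbolic plane, and $H_0=\SO(W_0)$. Let $\chi\rtimes\pi_0$ denote normalised induction from $F^\times\times H_0$. All measures are specified in \S\ref{meas} and \S\ref{transfer}.

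\begin{theo}\label{thO}
In case (O) there is a constant $c\neq0$, equal to $2$ if $H$ is split, such that for all $f\in C_c^\infty(H)$,
\begin{align*}
I_{\min}(f)={}&c\int_{\Temp(H)}\Theta_\pi(f)\,\Lambda(\pi)\,d\mu_H(\pi)\\
&+\frac12\int_{\widehat{F^\times}}\int_{\Temp(H_0)}\Theta_{\chi\rtimes\pi_0}(f)\,|\gamma(0,\chi^2,\psi)|^2\,d\mu_{H_0}(\pi_0)\,d\chi .
\end{align*}
\end{theo}

In case (U) the minimal classes are indexed by $a\in F^\times/\mathrm N_{E/F}E^\times$. Let $I_a$ be their orbital integrals.

\begin{theo}\label{thU}
In case (U) there is a constant $c\neq0$ such that for all $f\in C_c^\infty(H)$,
\[
\sum_a\omega(a)^NI_a(f)=c\int_{\Temp(H)}\Theta_\pi(f)\,\Lambda(\pi)\,d\mu_H(\pi).
\]
\end{theo}

\subsection{Local character expansions}

Near the identity, an irreducible character has an expansion
\[
\Theta_\pi(\exp X)=\sum_\cO c_\cO(\pi)\widehat I_\cO(X)
\]
in Fourier transforms of nilpotent orbital integrals \cite{HC}. For a discrete series, the coefficient of the zero orbit is proportional to the formal degree \cite{Rog}. The coefficients of the maximal orbits that occur are dimensions of degenerate Whittaker models \cite{MW}. The remaining ones have been studied for tame or depth-zero representations when $p$ is large, for instance in \cite{Mur,BM}. We obtain the first coefficient after the formal degree, with no condition on $p$ or on the ramification.

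\begin{theo}\label{thC}
Let $H$ be the split group $\SO(2n)$, $n\geq4$. There is a constant $\kappa\neq0$ such that every discrete series $\pi$ of $H$ satisfies
\[
c_{\min}(\pi)=\kappa\,\frac{|\gamma(0,\wedge^2\phi_\pi,\psi)|}{|S_{\phi_\pi}|}\,\Lambda(\pi),
\]
where $S_{\phi_\pi}$ is the centralizer of $\phi_\pi$ in $\SO_{2n}(\mathbb C)$.
\end{theo}

The constant $\kappa$ is determined by the representation with parameter $S_{2n-3}\oplus S_3$, for which we compute $\Lambda$ in \S\ref{proofC}. Here $S_m$ is the $m$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$.

\subsection{Transfer to a small group}

Wall's parametrization of isometries \cite{Wall} attaches a conjugacy class of $\PGL_2(F)$ to each $h\in\SO(W)$ for which $h-1$ has rank two. The minimal class corresponds to the identity. Integration along the fibres therefore turns a test function $f$ with $f(1)=0$ into a function $f'$ on $\PGL_2(F)$ with $f'(1)=I_{\min}(f)$. The main step, Proposition \ref{key}, computes $\Theta_\sigma(f')$ in terms of the $\Theta_\pi(f)$. The Plancherel formula of $\PGL_2(F)$ and a test on the Steinberg representation then give Theorem \ref{thO}. The unitary case is parallel.

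For the main step we evaluate in two ways the pole of an intertwining operator attached to the Levi subgroup $\GL_2\times H$. The link between such poles and orbital integrals is due to Shahidi \cite{Sh92,Sh95} and Goldberg--Shahidi \cite{GS}; see also \cite{Li,MS}. The technique of applying the operator to a regular representation, and then disintegrating by the Plancherel formula, is due to Beuzart-Plessis \cite{BP}, who uses it on a general linear group. We use it on the factor $H$ and keep a discrete series on $\GL_2$. The geometric side is then evaluated by Schur orthogonality, and no weighted orbital integral appears.

\subsection{Remark on other groups and other classes}

The remaining minimal distributions of quasi-split classical groups are endoscopic. The usual homogeneity argument, as in \cite[\S4.3]{BP}, identifies them with transfers of Dirac measures from the following groups:
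\begin{itemize}
\item the quasi-split forms of $\SO(2n)$, for $\mathrm{Sp}(2n)$;
\item $\SO(3)\times\SO(2n-1)$, for $\SO(2n+1)$;
\item $\mathrm U(1)\times\mathrm U(N-1)$, for $\mathrm U(N)$.
\end{itemize}
We do not discuss these cases further. We also do not solve the inversion problem for larger unipotent classes: our last step uses that the boundary of the minimal class is a single point.

\section{Groups, measures, representations}

\subsection{Groups}

Let $q$ be the cardinality of the residue field of $F$, and $Q$ the form on $W$. We use the following notation.
\[
\begin{array}{c|c|c|c|c|c}
 &V&D&g^t&\nu(g)&J\\ \hline
\mathrm{(O)}&F^2&M_2(F)&\text{transpose}&|\det g|&\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\\
\mathrm{(U)}&E&E&\text{conjugate}&|g|_E&\text{nonzero of trace }0
\end{array}
\]
Put $\bar g=Jg^tJ^{-1}$, so that $\bar gg\in F$, and let
\[
G=D^\times/\{\bar gg:g\in D^\times\}.
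\]
Thus $G=\PGL_2(F)$ in case (O), and $G$ is the compact group $E^\times/\mathrm N_{E/F}E^\times$ in case (U). In both cases $\Sigma$ consists of representations of $G$. For $x\in\Hom(V,W)$, let $x^*\in\Hom(W,V)$ be its adjoint, so that $x^*x\in D$ is its Gram matrix.

\subsection{Measures}\label{meas}

Fix any Haar measure on $H$. In case (U) all other Haar measures are arbitrary too.

In case (O), we give $F$ and $W$ the measures that are self-dual for $\psi$ and $\psi\circ Q$. We put $d^\times a=da/|a|$ on $F^\times$ and let $d\chi$ be the dual measure. We give $\GL_2(F)$ the measure $|\det g|^{-2}\prod dg_{ij}$, and $G$ the quotient measure. The Plancherel formula of $G$ then reads
\begin{equation}\label{PlG}
f'(1)=\sum_{\sigma\in\Sigma}d(\sigma)\Theta_\sigma(f')+\frac12\int_{\widehat{F^\times}}\Theta_{\chi\times\chi^{-1}}(f')\,|\gamma(0,\chi^2,\psi)|^2\,d\chi,
\end{equation}
and the Steinberg representation of $G$ has formal degree $q^2/2(q+1)$ (see \cite{HII}).

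On injective $x=(x_1,x_2)\in W^2$, the map
\[
x\mapsto\bigl(\tfrac12Q(x_1,x_1),\tfrac12Q(x_2,x_2),Q(x_1,x_2)\bigr)\in F^3
\]
is a submersion. Its fibres therefore carry quotient measures. The fibre over $(0,0,1)$ is $H/H_0$, and this fixes the Haar measure of $H_0$.

\subsection{Parameters and gamma factors}

We use the tempered local Langlands correspondence and the local intertwining relation of Arthur and Mok \cite{Art,Mok}. The ingredients left open in those works are supplied by \cite{AGIKMS,HD}.

The parameter $\phi_\pi$ is an $N$-dimensional tempered representation of the Weil--Deligne group of $E$. In case (O) it is orthogonal, with determinant the discriminant character of $W$. In case (U) it is conjugate self-dual of sign $(-1)^{N-1}$, and
\begin{equation}\label{twist}
\det\phi_\pi(e)=\omega_\pi(e/\bar e),\qquad \phi_{\pi\otimes\chi\circ\det}=\phi_\pi\otimes\chi_E,
\end{equation}
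where $\omega_\pi$ is the central character, $\chi$ is a character of the norm one group, and $\chi_E(e)=\chi(e/\bar e)$.

The correspondence is compatible with parabolic induction. For a discrete series, all irreducible summands of $\phi_\pi$ have the same sign as $\phi_\pi$. For $\sigma\in\Sigma$, the representation $\phi_\sigma$ is irreducible and has the \emph{opposite} sign.

\begin{lem}\label{bound}
Let $\sigma\in\Sigma$. On each component of $\Temp(H)$, the product of $\gamma(s,\sigma,\pi)^{-1}$ and the Plancherel density is bounded, uniformly for $0\leq s\leq1/4$.
\end{lem}

\begin{proof}
Write the component as the family induced from $\tau_1|\cdot|^{i\lambda_1}\otimes\dots\otimes\tau_r|\cdot|^{i\lambda_r}\otimes\pi_0$, with $\tau_j$ and $\pi_0$ discrete series. If $\tau_j$ is an unramified twist of $\sigma$, arrange that $\tau_j=\sigma$.

By temperedness, $\gamma(s,\sigma,\pi)^{-1}$ is $L(s,\phi_\sigma\otimes\phi_\pi^\vee)$ times a bounded function. The parameter of $\pi_0$ does not contain $\phi_\sigma$, because of the signs. So the only unbounded factors are $L(s\pm i\lambda_j,\phi_\sigma\otimes\phi_\sigma^\vee)$ with $\tau_j=\sigma$. The poles of this $L$-factor on the imaginary axis are simple and are zeros of $1-q^{-2s}$. Since $|1-re^{i\theta}|\geq\frac12|1-e^{i\theta}|$ for $0\leq r\leq1$, we get
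\[
|\gamma(s,\sigma,\pi)|^{-1}\ll\prod_{\tau_j=\sigma}|1-q^{-2i\lambda_j}|^{-2}.
\]

The Plancherel density is a constant times $|\gamma(0,\rho_\lambda,\psi)|^2$, where $\rho_\lambda$ is the parameter composed with the adjoint action on the dual nilradical. This follows from \cite{W03} and the normalization of intertwining operators \cite[Prop.~2.3.1]{Art}, \cite[Prop.~3.3.1]{Mok}. For each $j$ with $\tau_j=\sigma$, the exterior square or Asai summand of $\rho_\lambda$ is the character $|\cdot|_F^{2i\lambda_j}$. It contributes $O(|1-q^{-2i\lambda_j}|^2)$, and all other summands contribute bounded factors.
\end{proof}

We recall the theorem of Deligne and Henniart \cite[Th.~4.6]{DH}. Let $\rho$ be an irreducible wildly ramified Weil representation. There is $c_\rho\in E^\times$ such that
\begin{equation}\label{DHeq}
\gamma(s,\rho\otimes\tau,\psi_E)=\det\tau(c_\rho)
\end{equation}
for every virtual representation $\tau$ of dimension $0$ whose slopes are less than half the slope of $\rho$. If $\rho$ is a character, then $c=c_\rho^{-1}$ satisfies $\rho(1+u)=\psi_E(cu)$ for $u$ of valuation greater than half the slope. The gamma factor of a Weil--Deligne representation depends only on the underlying Weil representation.

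\begin{lem}\label{stab}
Let $\Omega$ be a finite union of components of $\Temp(H)$. For all but finitely many $\sigma\in\Sigma$, we have $\gamma(s,\sigma,\pi)=\gamma(s,\sigma,\St)$ for all $\pi\in\Omega$.
\end{lem}

\begin{proof}
The slopes of the $\phi_\pi$, $\pi\in\Omega$, are bounded, and only finitely many $\sigma$ have bounded slope. Apply \eqref{DHeq} to $\rho=\phi_\sigma$ and $\tau=\phi_\pi^\vee-\phi_\St^\vee$. In case (O), $\det\tau=1$.

In case (U), we have $\sigma(\bar e)=\sigma(e)^{-1}$ and $\psi_E(\bar u)=\psi_E(-u)$. Hence $\bar c$ satisfies the same defining relation as $c$, and $c/\bar c$ tends to $1$ as the slope of $\sigma$ grows. By \eqref{twist}, $\det\tau(c)=1$ for large slope.
\end{proof}

\subsection{Pseudo-coefficients and germs}\label{germs}

Every discrete series $\pi$ has a pseudo-coefficient $f_\pi\in C_c^\infty(H)$ \cite{Kaz}. Its trace is $1$ on $\pi$ and $0$ on every other irreducible tempered representation. Its regular orbital integrals equal $\overline{\Theta_\pi}$ at elliptic elements and vanish elsewhere.

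For small regular $X$, the orbital integral of $f$ at $\exp X$ equals $\sum_\cO\Gamma_\cO(X)I_\cO(f)$. The Shalika germs $\Gamma_\cO$ are linearly independent. Both $\Gamma_\cO$ and $\widehat I_\cO$ are multiplied by $|t|^{-\dim\cO}$ under $X\mapsto t^2X$ \cite{HC}. The character of $\St$ is constant on the elliptic set, so
\begin{equation}\label{fSt}
I_\cO(f_\St)=0\quad(\cO\neq\{1\}),\qquad f_\St(1)=d(\St)\neq0 .
\end{equation}

\section{Transfer of test functions}

\subsection{Isometries of small rank}

Set
\[
\cN=\{(x,Y)\in\Hom(V,W)\times D:\ Y+Y^t+x^*x=0\}.
\]
We write $Y=-\frac12x^*x+bJ^{-1}$ with $b\in F$. The monoid $D$ acts on $\cN$ by $(x,Y)\cdot g=(xg,g^tYg)$, and $H$ acts through $W$. Let $\cN^\circ$ be the open subset where $x$ is injective and $Y$ is invertible. The measure
\[
d^\times n=\nu(Y)^{-(N+1)/2}\,dx\,db
\]
on $\cN^\circ$ is invariant under $H\times D^\times$. For $n=(x,Y)\in\cN^\circ$ put
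\[
p(n)=1+xY^{-t}x^*,\qquad y(n)=JY\in G,
\]
where $Y^{-t}=(Y^t)^{-1}$. Let $H^\flat$ be the set of $h\in H$ such that $h-1$ has rank $\dim_EV$. Part (i) below is Wall's parametrization.

\begin{lem}\label{wall}
\begin{enumerate}
\item[(i)] The map $p:\cN^\circ\to H^\flat$ is an $H$-equivariant principal $D^\times$-bundle, and $H^\flat\cup\{1\}$ is closed in $H$.
\item[(ii)] The map $y$ is an $H$-invariant submersion, and $y(n\cdot g)=g^{-1}y(n)g$.
\item[(iii)] For $a$ in the image of $F^\times$ in $G$, the fibre $y^{-1}(a)$ is $p^{-1}(\cO_a)$ for a minimal unipotent class $\cO_a$. Each minimal class occurs once.
\end{enumerate}
\end{lem}

\begin{proof}
For $h=1+xY^{-t}x^*$ we have
\[
h^*h=1+xY^{-1}(Y+Y^t+x^*x)Y^{-t}x^*.
\]
Thus $p(n)$ is an isometry. Its determinant is $\det(-Y^{-t}Y)$, which equals $1$ in case (O) and $y(n)/\overline{y(n)}$ in case (U).

Conversely, let $h\in H^\flat$ and choose an isomorphism $x$ from $V$ onto the image of $h-1$. The kernel of $h-1$ is the orthogonal of that image. Hence $h-1=xY^{-t}x^*$ for a unique $Y\in D^\times$, and the displayed identity gives $(x,Y)\in\cN^\circ$. An element of $H$ of smaller rank is trivial, because orthogonal transformations of rank one are reflections. This proves (i).

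The Gram map is a submersion at injective $x$, so $n\mapsto Y$ is a submersion. Also $Jg^tYg=\bar gJYg$. This proves (ii).

Finally, $JY\in F^\times$ exactly when $x^*x=0$, that is, when $(p(n)-1)^2=0$. By Witt's theorem, $H$ is transitive on the injective $x$ with $x^*x=0$. This gives (iii).
\end{proof}

\subsection{Definition of the transfer}\label{transfer}

Let $f\in C_c^\infty(H)$ satisfy $f(1)=0$. Its restriction to $H^\flat$ has compact support. We can therefore choose $\xi\in C_c^\infty(\cN^\circ)$ with
\begin{equation}\label{xi}
\int_{D^\times}\xi(n\cdot g)\,dg=f(p(n)).
\end{equation}
Let $f'\in C_c^\infty(G)$ be the density of the pushforward of $\xi\,d^\times n$ by the submersion $y$.

If $a\in G$ comes from $F^\times$, it is central. The quotient measure on $y^{-1}(a)$ is then invariant under $H\times D^\times$, and descends to an invariant measure on $\cO_a$. We use this measure to define $I_a$, so that
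\begin{equation}\label{central}
f'(a)=I_a(f).
\end{equation}
In case (O) only $a=1$ occurs, and $I_{\min}=I_1$.

\subsection{Principal series}

\begin{lem}\label{ps}
In case (O), for $f(1)=0$ and $\chi\in\widehat{F^\times}$,
\[
\Theta_{\chi\times\chi^{-1}}(f')=\int_{\Temp(H_0)}\Theta_{\chi\rtimes\pi_0}(f)\,d\mu_{H_0}(\pi_0).
\]
\end{lem}

\begin{proof}
Let $L=F^\times\times H_0$ and $\Delta(a)=|1-a|^2/|a|$. Let $O(a,f')$ and $O(a,f)$ be the orbital integrals at $\diag(a,1)\in G$ and at $(a,1)\in L\subset H$, for $a\neq\pm1$. By parabolic descent and the Plancherel formula of $H_0$, the two sides of the lemma are
\[
\int_{F^\times}\Delta(a)^{1/2}O(a,f')\chi(a)\,d^\times a
\quad\text{and}\quad
\int_{F^\times}\Delta(a)^{(N-2)/2}O(a,f)\chi(a)\,d^\times a .
\]
It suffices to prove that $O(a,f')=\Delta(a)^{(N-3)/2}O(a,f)$.

For $Y\in\GL_2(F)$, let $X_Y=\{x:(x,Y)\in\cN^\circ\}$, with the fibre measure of \S\ref{meas}. The coordinates of that paragraph, together with $b$, give the measure $\prod dY_{ij}$. The pushforward of $\xi\,d^\times n$ to $\GL_2(F)$ therefore has density
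\[
\varphi(Y)=\nu(Y)^{(3-N)/2}\int_{X_Y}\xi(x,Y)\,dx,
\]
and $f'(JY)=\int_{F^\times}\varphi(zY)\,d^\times z$. The map $x\mapsto xg$ multiplies fibre measures by $\nu(g)^{N-3}$, so
\[
\varphi(g^tYg)=\nu(Y)^{(3-N)/2}\int_{X_Y}\xi((x,Y)\cdot g)\,dx .
\]

Take $Y=J^{-1}\diag(a,1)$, and let $T^1=\{\diag(t,t^{-1})\}$ with measure $d^\times t$. A diagonal matrix $g$ satisfies $g^tYg=\det(g)Y$. Hence
\[
O(a,f')=\int_{T^1\backslash\GL_2(F)}\varphi(g^tYg)\,dg .
\]
Now $X_Y$ consists of the pairs of isotropic vectors with $Q(x_1,x_2)=1-a$. It is $H/H_0$, with $|1-a|^{N-3}$ times the quotient measure, and $T^1$ acts on it through $F^\times\subset L$. The element $p(x,Y)$ acts on $x_1,x_2$ by $a,a^{-1}$, and trivially on their orthogonal. Using \eqref{xi}, we obtain
\[
O(a,f')=|a|^{(3-N)/2}|1-a|^{N-3}O(a,f),
\]
as required.
\end{proof}

\section{Spectral decomposition of the transfer}

\subsection{The statement}

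For $\sigma\in\Sigma$ and $f\in C_c^\infty(H)$, put
\[
K_\sigma(f)=\int_{\Temp(H)}\Theta_\pi(f)\,\gamma(0,\sigma,\pi)^{-1}\,d\mu_H(\pi).
\]
This converges absolutely by Lemma \ref{bound}, since $\pi(f)=0$ outside finitely many components.

\begin{prop}\label{key}
There is a constant $c\neq0$ such that
\[
\Theta_\sigma(f')=c\,d(\sigma)K_\sigma(f)
\]
for all $\sigma\in\Sigma$ and all $f\in C_c^\infty(H)$ with $f(1)=0$. If $H$ is a split orthogonal group, then $c=2$.
\end{prop}

Fix $\sigma\in\Sigma$ and vectors $v\in\sigma$, $v^\vee\in\sigma^\vee$ with $\langle v,v^\vee\rangle=1$. Fix also $\beta\in C_c^\infty(\cN)$ with $\beta(0)=1$. We will compute in two ways the behaviour, as $s\to0^+$, of
\[
Z(s,f)=\int_{\cN^\circ}\beta(n)\,\nu(Y)^s\,\langle\sigma(y(n))v,v^\vee\rangle\,f(p(n))\,d^\times n .
\]

\subsection{Embedding in a larger group}

Give $V\oplus W\oplus V$ the form whose value at $(v_1,w,v_2)$ is $v_1^tv_2+v_2^tv_1+Q(w,w)$. Let $H^+$ be its special orthogonal or unitary group. The stabilizer of the first copy of $V$ is a parabolic subgroup $P=MU$, where $M$ and $U$ consist of the matrices
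\[
m(g,h)=\begin{pmatrix}g&&\\&h&\\&&g^{-t}\end{pmatrix},\qquad
u(x,Y)=\begin{pmatrix}1&-x^*&Y\\&1&x\\&&1\end{pmatrix},
\]
with $g\in D^\times$, $h\in H$ and $(x,Y)\in\cN$. We give $U$ the measure $dx\,db$. The modular character of $P$ is $\nu(g)^{N+1}$. Let $\bar u(x,Y)$ be the element of the opposite unipotent radical with last row $(Y^t,-x^*,1)$.

Let $w_1\in H^+$ exchange the two copies of $V$ and fix $W$, and put $w=m(J,1)w_1$. Conjugation by $w$ sends $m(g,h)$ to $m(\bar g^{-1},h)$. In particular it fixes $\sigma\otimes\pi$ and preserves the standard pinning of $M$. For tempered $\pi$, the intertwining integral
\[
(\cM(s,\pi)\Phi)(k)=\int_U\Phi(wuk)\,du,\qquad\Phi\in\mathrm{Ind}_P^{H^+}(\sigma\nu^s\otimes\pi),
\]
converges absolutely, in the weak sense, for $s>0$ \cite[Prop.~IV.2.1]{W03}.

For $e\in\pi$, let $\Phi_e$ be the section supported in the big cell with $\Phi_e(\bar u(n))=\beta(n)\,v\otimes e$.

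\begin{lem}\label{bigcell}
For $s>0$,
\[
(\cM(s,\pi)\Phi_e)(1)=\nu(J)^{s+\frac{N+1}2}\int_{\cN^\circ}\beta(n)\,\nu(Y)^s\,\sigma(y(n))v\otimes\pi(p(n)^{-1})e\;d^\times n .
\]
\end{lem}

\begin{proof}
For $n=(x,Y)\in\cN^\circ$, put $n'=n\cdot Y^{-t}=(xY^{-t},Y^{-t})$. Block elimination gives
\[
w\,u(n)\in U\cdot m(JY^{-t},\,1+xY^{-1}x^*)\cdot\bar u(n').
\]
The image of $JY^{-t}$ in $G$ is $y(n')$, and $1+xY^{-1}x^*=p(n)^{-1}=p(n')^{-1}$. The square root of the modular character turns $dx\,db$ into $\nu(J)^{(N+1)/2}d^\times n$.

Finally, $n\mapsto n'$ preserves each fibre of $p$, and sends $n\cdot g$ to $n\cdot Y^{-t}g^{-t}$. It therefore preserves the Haar measures of the fibres, and hence $d^\times n$. The lemma follows by this change of variable.
\end{proof}

The same computation applies when $\sigma\otimes\pi$ is replaced by the representation of $M$ induced from the trivial character of a minimal parabolic subgroup. Harish-Chandra's function $\Xi^M$ is one of its coefficients. We deduce that
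\begin{equation}\label{Xi}
\int_{\cN^\circ}|\beta(n)|\,\nu(Y)^s\,\Xi^M\bigl(m(JY,p(n)^{-1})\bigr)\,d^\times n<\infty\qquad(s>0).
\end{equation}
In particular $Z(s,f)$ converges absolutely for $s>0$.

\begin{lem}\label{LIR}
Put $R(s,\pi)=\gamma(s,\sigma,\pi)\,\gamma(2s,\mathbf 1_F,\psi)\,\cM(s,\pi)$.
\begin{enumerate}
\item[(i)] In the compact picture, $R(s,\pi)$ is continuous in $(s,\pi)$ for $s$ near $0$ and $\pi$ in any component of $\Temp(H)$.
\item[(ii)] There are $\lambda\in\mathbb C^\times$ and a central element $m(z_1,z_2)$ of $M$, both independent of $\sigma$ and $\pi$, such that
\[
R(0,\pi)=\lambda\,\sigma(z_1)\,\omega_\pi(z_2)\,\mathrm{Id}.
\]
If $H$ is a split orthogonal group, then $\lambda=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The adjoint action on the dual of $U$ gives two normalizing factors. One is attached to $\phi_\sigma\otimes\phi_\pi^\vee$ at $s$. The other is attached to the exterior square or Asai representation of $\phi_\sigma$ at $2s$, and this representation is $\mathbf 1_F$ by the definition of $\Sigma$. Arthur's factors involve $L(1+s,\rho)$ where ours involve $L(1-s,\rho^\vee)$. The ratio is regular near $s=0$, and equals $1$ there by (conjugate) self-duality. By induction in stages, the normalized operator is a product of normalized rank one operators, which are regular on the unitary axis. This proves (i).

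The local intertwining relation is \cite[Th.~2.4.1]{Art} and \cite[Th.~3.4.3]{Mok}; for its operator form see \cite[\S1]{AGIKMS}. It concerns the normalized operator defined by the Langlands--Shelstad representative $\widetilde w$. It says that this operator acts on each summand by the value of that summand's character at the class, in the component group of $\phi_\sigma\oplus\phi_\sigma\oplus\phi_\pi$, of a centralizing element representing the Weyl element.

Since $\phi_\sigma$ has the sign opposite to that of $\phi_\pi$, the centralizer contains a connected group $\mathrm{Sp}_2(\mathbb C)$ acting on $\phi_\sigma\oplus\phi_\sigma$. The Weyl element is represented in this group, so its class is trivial. The representative $\widetilde w$ acts on $M$ by the same pinned automorphism as $w$, and this fixes $\sigma\otimes\pi$. The Whittaker-normalized identification is therefore the identity, and so is the normalized operator. (In case (O) the reference \cite{AGIKMS} works with the full orthogonal group, and we restrict to $H^+$.)

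It remains to compare conventions. The elements $w$ and $\widetilde w^{-1}$ differ by a central element of $M$. In case (U), replacing $\psi\circ\Tr_{E/F}$ by $\psi_E$ multiplies $\gamma(0,\sigma,\pi)$ by a constant times $\sigma(\delta^N)\omega_\pi(-1)$, for a fixed $\delta$ of trace zero; this follows from \eqref{twist}. The Langlands constants and the choice of measure on $U$ contribute a constant. This proves the formula in (ii).

If $H$ is split orthogonal, take the pinning given by a hyperbolic basis. Then $w$ and $\widetilde w$ are integral, the Langlands constants are $1$, and $dx\,db$ is the measure giving $U(\mathfrak o_F)$ volume $1$. Hence $\lambda=1$.
\end{proof}

\subsection{The geometric limit}

\begin{lem}\label{geom}
There is $c_1>0$, independent of $\sigma$ and equal to $1/2$ in case (O), such that for $f(1)=0$,
\[
\lim_{s\to0^+}\gamma(2s,\mathbf 1_F,\psi)Z(s,f)=c_1\,\frac{\Theta_\sigma(f')}{d(\sigma)} .
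\]
\end{lem}

\begin{proof}
By \eqref{xi} and the invariance of $d^\times n$,
\[
Z(s,f)=\int_{\cN^\circ}\xi(n)\nu(Y)^s\int_{D^\times}\beta(n\cdot g)\,\nu(g)^{2s}\,\langle\sigma(g^{-1}y(n)g)v,v^\vee\rangle\,dg\,d^\times n .
\]
Since $x$ is injective, the function $g\mapsto\beta(n\cdot g)$ lies in $C_c^\infty(D)$ and depends on $n\in\cN^\circ$ in a locally constant way. Both sides of the lemma are linear in $\xi$. We may therefore assume that, on the support of $\xi$, this function is a fixed $B$ and $\nu(Y)$ is a constant $\nu_0$. Note that $B(0)=1$.

Let $A$ be the centre of $D^\times$. Integrating first over $n$, we find
\[
\gamma(2s,\mathbf 1_F,\psi)Z(s,f)=\nu_0^s\int_{D^\times/A}\theta_s(g)\,\langle\sigma(g)^{-1}\sigma(f')\sigma(g)v,v^\vee\rangle\,dg,
\]
where
\[
\theta_s(g)=\gamma(2s,\mathbf 1_F,\psi)\int_AB(zg)\,\nu(zg)^{2s}\,dz .
\]
Choose a representative $g$ whose entries have maximal absolute value $1$. Then $\nu(g)\leq1$, and $B(zg)=0$ for $z$ outside a bounded set independent of $g$. Hence $\theta_s(g)$ is bounded uniformly in $g$ and in $0<s\leq1/4$.

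By Tate's integral, $\theta_s(g)$ tends to a constant $c_1>0$. In case (O) we have $\nu(z)^{2s}=|z|^{4s}$, so
\[
c_1=\lim_{s\to0}\frac{\gamma(2s,\mathbf 1_F,\psi)}{\gamma(4s,\mathbf 1_F,\psi)}=\frac12 .
\]

In case (U) the group $D^\times/A$ is trivial and we are done. In case (O), the operator $\sigma(f')$ has finite rank. The coefficient under the integral is thus a finite sum of products of two matrix coefficients of a discrete series, and is integrable over $G$. Dominated convergence and the Schur orthogonality relations give the limit $c_1\Tr\sigma(f')/d(\sigma)$.
\end{proof}

\subsection{The spectral limit}

\begin{lem}\label{spec}
For all $f\in C_c^\infty(H)$,
\[
\lim_{s\to0^+}\gamma(2s,\mathbf 1_F,\psi)Z(s,f)=\frac{\lambda\,\sigma(z_1)}{\nu(J)^{(N+1)/2}}\int_{\Temp(H)}\frac{\omega_\pi(z_2)\,\Theta_\pi(f)}{\gamma(0,\sigma,\pi)}\,d\mu_H(\pi).
\]
\end{lem}

\begin{proof}
Insert in $Z(s,f)$ the Plancherel formula
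\[
f(h)=\int_{\Temp(H)}\Tr\bigl(\pi(h^{-1})\pi(f)\bigr)\,d\mu_H(\pi).
\]
The integrand is supported on finitely many components, and is $O(\Xi^H(h))$ uniformly in $\pi$ \cite{CHH}. By \eqref{Xi} we may exchange the two integrals.

Let $K$ be a compact open subgroup under which $f$ is bi-invariant. Let $(e_i)$ be an orthonormal basis of $\pi^K$, taken in the compact picture on each component, and let $(e_i^\vee)$ be the dual basis. Lemma \ref{bigcell} gives
\[
\nu(J)^{s+\frac{N+1}2}\gamma(2s,\mathbf 1_F,\psi)Z(s,f)=\int_{\Temp(H)}\frac{T(s,\pi)}{\gamma(s,\sigma,\pi)}\,d\mu_H(\pi),
\]
where
\[
T(s,\pi)=\sum_i\bigl\langle(R(s,\pi)\Phi_{\pi(f)e_i})(1),\,v^\vee\otimes e_i^\vee\bigr\rangle .
\]
On each component, the sections involved vary continuously in a fixed finite-dimensional space. By Lemma \ref{LIR}, $T(s,\pi)$ is therefore bounded near $s=0$. Since $\Phi_e(1)=v\otimes e$, it tends to $\lambda\sigma(z_1)\omega_\pi(z_2)\Theta_\pi(f)$. Lemma \ref{bound} allows us to apply dominated convergence.
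\end{proof}

\subsection{Proof of Proposition \ref{key}}

Lemmas \ref{geom} and \ref{spec} show that, for $f(1)=0$,
\begin{equation}\label{prelim}
\Theta_\sigma(f')=c_2\,d(\sigma)\,\sigma(z_1)\int_{\Temp(H)}\frac{\omega_\pi(z_2)\,\Theta_\pi(f)}{\gamma(0,\sigma,\pi)}\,d\mu_H(\pi).
\end{equation}
Here $c_2\neq0$ is independent of $\sigma$ and $f$, and $c_2=2$ in the split orthogonal case.

We first show that $z_2=1$. Fix $f$ with $f(1)=0$ and take $\sigma$ of large conductor. The left side of \eqref{prelim} vanishes. By Lemma \ref{stab} and the Plancherel formula, the right side is a nonzero multiple of $f(z_2^{-1})$. So $f(1)=0$ implies $f(z_2^{-1})=0$, which forces $z_2=1$.

In case (O) we have $\sigma(z_1)=1$, and the proof is complete.

In case (U) it remains to see that $\sigma(z_1)$ is independent of $\sigma$. Let $\chi$ be a character of the norm one group and put $f_\chi=f\cdot\chi\circ\det$. Since $\det p(n)=y(n)/\overline{y(n)}$, we can take $f_\chi'=f'\chi_E$. Together with \eqref{twist}, this gives
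\[
\Theta_\sigma(f'_\chi)=\Theta_{\sigma\chi_E}(f'),\qquad K_\sigma(f_\chi)=K_{\sigma\chi_E}(f).
\]
Choose $f$ with $\Theta_{\sigma\chi_E}(f')\neq0$. Applying \eqref{prelim} to $(\sigma,f_\chi)$ and to $(\sigma\chi_E,f)$, we get $\sigma(z_1)=(\sigma\chi_E)(z_1)$. Every element of $\Sigma$ has the form $\sigma\chi_E$, so the proposition is proved. \qed

\section{Proofs of the main theorems}

\subsection{The inversion formulas}

Suppose first that $f(1)=0$. Then $\int\Theta_\pi(f)\,d\mu_H(\pi)=0$, so subtracting a constant from $\gamma(0,\sigma,\pi)^{-1}$ does not change $K_\sigma(f)$. By Lemma \ref{stab} and Proposition \ref{key},
\begin{equation}\label{discsum}
\sum_{\sigma\in\Sigma}d(\sigma)\Theta_\sigma(f')=c\int_{\Temp(H)}\Theta_\pi(f)\Lambda(\pi)\,d\mu_H(\pi),
\end{equation}
and only finitely many $\sigma$ contribute.

In case (O), insert \eqref{central}, \eqref{discsum} and Lemma \ref{ps} into \eqref{PlG}. This is the identity of Theorem \ref{thO} for $f$. In case (U), Fourier inversion on the compact abelian group $G$ gives
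\[
\sum_a\omega(a)^Nf'(a)=\frac2{\mathrm{vol}(G)}\sum_{\sigma\in\Sigma}\Theta_\sigma(f').
\]
With \eqref{central} and \eqref{discsum}, this is the identity of Theorem \ref{thU} for $f$.

In each theorem, both sides are defined for all $f\in C_c^\infty(H)$, and we have shown that they agree when $f(1)=0$. Their difference is therefore a multiple of $f(1)$. Evaluate it at $f_\St$. The left side vanishes by \eqref{fSt}. The integral involving $\Lambda$ equals $d(\St)\Lambda(\St)=0$. In case (O), the second integral vanishes because $f_\St$ has trace zero on properly induced tempered representations. As $f_\St(1)\neq0$, the difference is zero. This proves Theorems \ref{thO} and \ref{thU}. \qed

\subsection{The minimal coefficient}\label{proofC}

Let $H$ be the split group $\SO(2n)$, $n\geq4$. For a discrete series $\pi$, Theorem \ref{thO} gives
\begin{equation}\label{pseudo}
I_{\min}(f_\pi)=2\,d(\pi)\Lambda(\pi).
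\end{equation}
This number is real, because each $\phi_\sigma\otimes\phi_\pi^\vee$ is tempered and symplectic.

We first show that it is not always zero. For $\sigma\in\Sigma$, the standard gamma factor satisfies $\gamma(s,\sigma)\gamma(1-s,\sigma)=1$. Hence
\[
\gamma(0,\phi_\sigma\otimes S_{2m-1},\psi)=\prod_{|k|<m}\gamma(k,\sigma)=\gamma(m,\sigma)^{-1}.
\]
So if $\phi_\pi=S_{2i-1}\oplus S_{2j-1}$ with $i+j=n+1$, then
\[
\gamma(0,\sigma,\pi)^{-1}=\gamma(i,\sigma)\gamma(j,\sigma).
\]
When $L(s,\sigma)=1$ this equals $q^{-n\,a(\sigma)}$, where $a(\cdot)$ denotes the Artin conductor. In particular it does not depend on $(i,j)$.

The only other elements of $\Sigma$ are the two unramified twists $\sigma_z$, $z=\pm1$, of the Steinberg representation of $G$. For them,
\[
\gamma(s,\sigma_z)=q^{2-2s}\,\frac{1-zq^{-s-1/2}}{1-zq^{3/2-s}} .
\]
Adding the two terms, we obtain
\begin{equation}\label{Aij}
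A(i,j):=\sum_{z=\pm1}\gamma(i,\sigma_z)\gamma(j,\sigma_z)=2q^{-2n}\left(1+\frac{(q^2-1)(1+q^{2-n})(1-q^{-n})}{(1-q^{3-2i})(1-q^{3-2j})}\right).
\end{equation}
The representation $\St$ corresponds to $(i,j)=(n,1)$. Let $\pi_1$ be a discrete series with parameter $S_{2n-3}\oplus S_3$, which corresponds to $(n-1,2)$. The denominator in \eqref{Aij} is negative for $\St$ and positive for $\pi_1$. Therefore
\[
\Lambda(\pi_1)=\frac{q^4}{4(q+1)^2}\bigl(A(n-1,2)-A(n,1)\bigr)>0 .
\]

Now compare the germ expansion of $f_\pi$ with the local expansion of $\Theta_\pi$, as in \S\ref{germs}. The minimal class is the only class of dimension $4n-6$. By homogeneity, for small regular $X$,
\[
I_{\min}(f_\pi)\,\Gamma_{\min}(X)=
\begin{cases}
\overline{c_{\min}(\pi)\,\widehat I_{\min}(X)}&\text{if $X$ is elliptic,}\\
0&\text{otherwise.}
\end{cases}
\]
Take $\pi=\pi_1$. Since $I_{\min}(f_{\pi_1})\neq0$ and $\Gamma_{\min}\neq0$, there is an elliptic $X_0$ at which both $\Gamma_{\min}$ and $\widehat I_{\min}$ are nonzero. Evaluating at $X_0$ and using \eqref{pseudo}, we find that $c_{\min}(\pi)$ is a fixed nonzero multiple of $d(\pi)\Lambda(\pi)$, for every discrete series $\pi$.

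Finally, by \cite[Th.~1.1]{BP}, $d(\pi)$ equals $|\gamma(0,\wedge^2\phi_\pi,\psi)|/|S_{\phi_\pi}|$ up to a constant depending only on the Haar measure. This proves Theorem \ref{thC}. \qed

\begin{rem}
The sum \eqref{Lambda} can be evaluated in wild cases. Suppose that $H$ is split and that all slopes of $\phi_\pi$ lie in $(0,1/4)$.

A wildly ramified $\sigma$ has slope at least $1/2$, so it contributes zero by \eqref{DHeq}. For a tame $\sigma$, apply \eqref{DHeq} to the irreducible summands of $\phi_\pi$. It gives $\gamma(0,\sigma,\pi)=\gamma(0,\phi_\pi,\psi)^2=q^{a(\phi_\pi)}$. By the Jacquet--Langlands correspondence, the sum of $d(\sigma)^2$ over tame $\sigma$ is $2(q+1)d(\sigma_1)^2$, and the tame $\sigma\neq\sigma_{\pm1}$ have conductor $2$. Using \eqref{Aij} for $A(n,1)$, we obtain
\[
\Lambda(\pi)=\frac{q^4}{2(q+1)}\left(q^{-a(\phi_\pi)}+\frac{(q-1)(q+1+q^{2-n})\,q^{-3n}}{1-q^{3-2n}}\right).
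\]
For such discrete series and $n\geq4$, the coefficient $c_{\min}(\pi)$ is nonzero, and $c_{\min}(\pi)/d(\pi)$ depends only on the Artin conductor of $\phi_\pi$.
\end{rem}

\end{document}
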